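\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\FH}{\mathcal{F}_H}

\title{A Short Proof of the Compactor Theorem\\
for Counting Problems on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A compactor shrinks an instance of a counting problem, in polynomial
time, to a short record from which the number of solutions can be recovered.
Kim, Serna, and Thilikos proved that MSOL-expressible, treewidth modulable
problems on $H$-topological-minor-free graphs have compactors of size $O(k^2)$,
with condensing time $O(k^2n^2)$ and decoding time $2^{O(k)}$, in the uniform
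cost model. We give a short proof of this theorem. Its main difficulty is to
find a treewidth modulator of size $O(k)$. We show that it suffices to run the
classical recursive algorithm for approximating treewidth and, whenever it gets
stuck, to delete the current separator and continue. This removes the need for
protrusion replacement, obstruction sets, first-order model checking, and exact
treewidth computation. All the counting, in both the condenser and the
extractor, is then done by a single identity.
\end{abstract}

\section{Introduction}

Kernelization describes what polynomial-time preprocessing can achieve for a
decision problem. For counting problems, Kim, Serna, and Thilikos~\cite{KST}
formalized the corresponding notion of a \emph{compactor}, and they proved a
meta-theorem that supplies compactors of quadratic size on sparse graphs. The
purpose of this paper is to prove their theorem, with all its bounds, by more
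elementary means.

\subsection{General context}

\paragraph{Preprocessing for counting.}
Compactors go back to D\'iaz, Serna, and Thilikos~\cite{DST} and are related to
the counting kernels of Thurley~\cite{Thurley}. Other models were later proposed
in~\cite{LMSZ,JS}. We work throughout with the definition of~\cite{KST}.

\paragraph{Protrusion decompositions.}
The kernelization meta-theorems of Bodlaender et al.~\cite{Meta} rest on
dividing a graph into a center of size $O(k)$ and $O(k)$ further pieces, each
with bounded treewidth and a bounded neighborhood. Kim et al.~\cite{KLPRRSS}
showed how to build such a \emph{protrusion decomposition} of an
$H$-topological-minor-free graph from a given treewidth modulator. For a kernel
the decomposition only has to exist. The compactor of~\cite{KST} has to compute
it, and no modulator comes with the input.

\paragraph{Finding a modulator.}
In~\cite{KST} the modulator is found by repeatedly replacing a protrusion with
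a smaller equivalent one and then lifting a solution back through all the
replacements. The equivalence is defined using an obstruction set for treewidth.
The protrusions are located by first-order model checking and query enumeration
on classes of bounded expansion~\cite{DKT,KS}.

Several other routes are known. In general graphs, Fomin et al.~\cite{FLMS}
combine protrusion replacement with random sampling, Gupta et al.~\cite{GLLMW}
iterate an LP-based partitioning algorithm, and W{\l}odarczyk~\cite{Wlo} samples
from a family of maximal protrusions. These three results do not provide the
deterministic time bound required here. Bertram, Haun, Jensen, and
Korhonen~\cite{BHJK} compute a protrusion decomposition of an
$H$-topological-minor-free graph in $O(n\log n)$ time. This is faster than our
algorithm, but it goes through a dynamic data structure that extends the one for
dynamic treewidth. We use none of these results.

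\subsection{The result}

\paragraph{Compactors.}
Let $F,\kappa:\Sigma^*\to\mathbb{N}$ be a function and a parameterization. A
\emph{compactor} for $(F,\kappa)$ is a factorization $F=\mathsf{M}\circ\mathsf{P}$
in which the \emph{condenser} $\mathsf{P}$ is computable in polynomial time, the
\emph{extractor} $\mathsf{M}$ is computable, and $|\mathsf{P}(I)|$ is bounded by
a computable function of $\kappa(I)$ for every input $I$. This function is the
\emph{size} of the compactor. The running times of $\mathsf{P}$ and $\mathsf{M}$
are its \emph{condensing time} and \emph{decoding time}. As in~\cite{KST}, costs
are uniform: a number occupies one memory cell and an arithmetic operation takes
one step.

\paragraph{The counting problems.}
Let $\FH$ be the class of graphs with no subgraph that is a subdivision of $H$,
and let $\phi$ be a formula of Monadic Second Order Logic (MSOL) with one free
vertex-set variable.

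\begin{center}
\fbox{\begin{minipage}{13cm}
$\Pi_{\phi,\FH}$\\
\textsl{Input}: an $n$-vertex graph $G\in\FH$ and $k\in\mathbb{N}$.\\
\textsl{Parameter}: $k$.\\
\textsl{Count}: the $k$-element sets $A\subseteq V(G)$ with $(G,A)\models\phi$.
\end{minipage}}
\end{center}

\paragraph{Treewidth modulators.}
A \emph{$t$-treewidth modulator} of $G$ is a set $X\subseteq V(G)$ with
$\tw(G-X)\le t$. An instance is \emph{null} if its count is zero. The problem is
\emph{treewidth modulable} if, for some constant $t$, the graph of each non-null
instance $(G,k)$ has a $t$-treewidth modulator with at most $tk$ vertices.

\begin{theorem}[Kim, Serna, and Thilikos~\cite{KST}]\label{thm:main}
Let $H$ be a graph and $\phi$ an MSOL-formula such that $\Pi_{\phi,\FH}$ is
treewidth modulable. Then $\Pi_{\phi,\FH}$ has a compactor of size $O(k^2)$ whose
condensing time is $O(k^2n^2)$ and whose decoding time is $2^{O(k)}$.
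\end{theorem}

Running the condenser and then the extractor gives the following.

\begin{corollary}
Under the same hypothesis, $\Pi_{\phi,\FH}$ is solvable in $O(k^2n^2)+2^{O(k)}$
steps.
\end{corollary}

Hidden constants depend only on $H$, $\phi$, and $t$, and inside $O(\cdot)$ we
read $k$ as $\max\{k,1\}$. Our algorithms are deterministic. Like the original
proof, ours actually gives condensing time $O(n^2+k^2n)$ and stores only counts
that are at most $n^k$. So the uniform cost model is not used to pack extra
information into long numbers.

\subsection{Outline of the proof}

Section~\ref{sec:dec} constructs the decomposition. A non-null instance has a
set $K$ of $O(k)$ vertices such that every component of $G-K$ has bounded
treewidth and a bounded neighborhood (Lemmas~\ref{lem:sparse}
and~\ref{lem:mark}). These two lemmas are the argument of Kim et
al.~\cite{KLPRRSS}, which we prove in full in the form we need.

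The new step is Lemma~\ref{lem:restart}. Without knowing $K$, we run the
treewidth approximation algorithm of Robertson and Seymour~\cite{RS13}, taking
care that both sides of the current separator stay connected. If the algorithm
gets stuck, we delete the separator and restart on the unprocessed side. It can
get stuck only when \emph{both sides meet $K$}, so there are at most $2|K|$
restarts. The deleted vertices form a modulator to a constant treewidth that may
exceed $t$. This is weaker than the conclusion of~\cite[Lemma~3]{KST}, but the
compactor does not depend on the value of the constant.

The step has several precedents. Advancing a separator by minimum cuts, while
keeping connectivity behind it, is a device from proofs of the grid
theorem~\cite{DGJT,LS}. Bansal, Reichman, and Umboh~\cite{BRU} also make
deletions during the Robertson--Seymour recursion, guided by a linear program.
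Charging sets with small boundary to an unknown solution is the theme
of~\cite{Wlo}. To our knowledge, the restart rule and its analysis are new.

Section~\ref{sec:comp} does the counting. As in~\cite{KST}, the condenser
outputs the center and a table of counts for each piece. The tables come from
standard dynamic programming (cf.~\cite{ALS,CMR}). We state its step once, for
any number of pieces (Lemma~\ref{lem:merge}). With at most two pieces it is the
step of the condenser, and with $O(k)$ pieces it is the entire extractor.

Apart from augmenting paths and basic properties of tree decompositions, the
proof relies only on the three classical propositions of the next section.

\section{Preliminaries}

\subsection{Graphs and tree decompositions}

\paragraph{Graphs.}
Graphs are finite and simple. For $U\subseteq V(G)$, let $N(U)$ be the set of
vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$.
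Neighborhoods are always taken in $G$. A set $U$ is \emph{connected} if it is
empty or $G[U]$ is connected. Components are identified with their vertex sets.

\begin{proposition}[Mader~\cite{Mader}]\label{prop:mader}
For every graph $H$ there is a $d\in\mathbb{N}$ such that every nonempty graph
in $\FH$ has a vertex of degree at most $d$.
\end{proposition}

We fix $H$ and $d$ from now on. Given a $p$-vertex graph in $\FH$, delete
vertices of degree at most $d$ one at a time, and charge each nonempty clique to
its first deleted vertex. This shows that the graph has at most $dp$ edges and
at most $2^dp+1$ cliques, the empty one included, and that no clique has more
than $d+1$ vertices.

\paragraph{Tree decompositions.}
A \emph{tree decomposition} $(T,\chi)$ of $G$ consists of a rooted tree $T$ and a
\emph{bag} $\chi(a)\subseteq V(G)$ for each node $a$. Each edge must lie in a
bag, and the nodes whose bags contain a given vertex must form a nonempty
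subtree. Consequently, the nodes whose bags meet a nonempty connected set $C$
form a subtree, denoted by $T_C$. The \emph{width} is the largest bag size minus
one, and $\tw(G)$ is the least possible width.

A tree decomposition of bounded width of a $p$-vertex graph can be turned, in
linear time, into a \emph{binary} one (at most two children per node) with the
same width and $O(p)$ nodes. To do so, merge a node into its parent whenever its
bag is contained in the parent's, and then duplicate bags.

\begin{proposition}[{see~\cite[Chapter~7]{Book}}]\label{prop:balance}
If $\tw(G)\le t$ and $S\subseteq V(G)$, then $V(G)$ is the disjoint union of
sets $L,W,R$ such that $|W|\le t+1$, no edge joins $L$ to $R$, and each of $L$
and $R$ contains at most $\frac23|S|$ vertices of $S$.
\end{proposition}

\subsection{Boundaried structures and their representatives}\label{sec:rep}

\paragraph{Gluing.}
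A \emph{b-structure} is a triple $\mathbf{G}=(G,B,A)$, where $G$ is a possibly
empty graph, $B\subseteq V(G)$ is a linearly ordered \emph{boundary}, and
$A\subseteq V(G)$. If $\mathbf{F}$ and $\mathbf{G}$ have boundaries of equal
size, then $\mathbf{F}\oplus\mathbf{G}$ is the following graph with a
distinguished set. Take the disjoint union of the two graphs, identify the
boundaries in order, merge parallel edges, and unite the two distinguished sets.

\paragraph{Equivalence.}
Write $\mathbf{G}\equiv\mathbf{G}'$ if their boundaries have equal size and
\[
\mathbf{F}\oplus\mathbf{G}\models\phi\iff\mathbf{F}\oplus\mathbf{G}'\models\phi
\]
for every $\mathbf{F}$ with a boundary of that size. Here and below, $\phi$ may
quantify over sets of edges as well as sets of vertices, and it may use modular
counting predicates.

\begin{proposition}[{Courcelle~\cite{Cou}; see~\cite[Lemma~3.2]{Meta}}]
\label{prop:index}
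For every $\phi$ and $w\in\mathbb{N}$, the b-structures with at most $w$
boundary vertices fall into finitely many classes of $\equiv$.
\end{proposition}

For fixed $\phi$ and $w$, let $\mathcal{R}$ contain one member of each class, and
let $\rep(\mathbf{G})\in\mathcal{R}$ be the one equivalent to $\mathbf{G}$. As
in~\cite{KST}, the finite set $\mathcal{R}$ is built into the algorithms. Since
$\oplus$ is symmetric, it is enough to test $\mathbf{F}\in\mathcal{R}$ in the
definition of $\equiv$. Hence, if $\mathbf{G}$ has at most $\ell$ vertices and
edges, evaluating $\phi$ by brute force finds $\rep(\mathbf{G})$ in $2^{O(\ell)}$
steps.

\section{Finding a protrusion decomposition}\label{sec:dec}

An \emph{$(r,t)$-center} of $G$ is a $t$-treewidth modulator $K$ such that
$|N(C)|\le r$ for every component $C$ of $G-K$. Group these components by their
neighborhoods, and call the union of each group a \emph{cluster} of $K$. The aim
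of this section is to compute a center with $O(k)$ vertices and $O(k)$ clusters
(Theorem~\ref{thm:dec}). We first show, following~\cite{KLPRRSS}, that a
modulator can be enlarged to a center.

\begin{lemma}\label{lem:sparse}
Let $G\in\FH$ and $X\subseteq V(G)$, and let $C_1,\dots,C_p$ be pairwise disjoint
connected subsets of $V(G)\setminus X$. Then at most $d|X|$ of them have more
than $d+1$ neighbors in $X$, and there are at most $(d+2^d)|X|+1$ distinct sets
$N(C_i)\cap X$.
\end{lemma}

\begin{proof}
Start with the edgeless graph $J$ on $X$. For $i=1,\dots,p$, if $N(C_i)\cap X$
contains two vertices not yet adjacent in $J$, join one such pair. Routing each
edge through the set $C_i$ that created it gives a subdivision of $J$ in $G$, so
$J\in\FH$. Thus at most $d|X|$ indices create an edge. For every other index,
$N(C_i)\cap X$ is a clique of $J$. Both claims follow from the bounds after
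Proposition~\ref{prop:mader}.
\end{proof}

\begin{lemma}\label{lem:mark}
Fix $t\in\mathbb{N}$. Given $G\in\FH$, a set $X\subseteq V(G)$, and a tree
decomposition $(T,\chi)$ of $G-X$ of width at most $t$ with $O(n)$ nodes, one can
compute in $O(n^2)$ steps a $(d+2t+3,\,t)$-center $K\supseteq X$ with
$|K|\le(1+2d(t+1))|X|$.
\end{lemma}

\begin{proof}
Call a connected subset of $V(G)\setminus X$ \emph{heavy} if it has more than
$d+1$ neighbors in $X$. Let $V_a$ be the union of the bags at or below the node
$a$. Start with $W=V(G)\setminus X$ and visit the nodes, children before parents.
At $a$, if $G[V_a\cap W]$ has a heavy component, mark $a$ and remove $V_a$ from
$W$. Heavy components found at different nodes are disjoint, so
Lemma~\ref{lem:sparse} shows that at most $d|X|$ nodes are marked.

Every heavy set $C$ meets a marked bag. Indeed, let $b$ be the top node of $T_C$,
so that $C\subseteq V_b$. If $b$ is unmarked, then a vertex of $C$ was removed
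from $W$ at a marked node $a$ visited before $b$. The subtree $T_C$ then has a
node at or below $a$, while its node $b$ is not below $a$. Hence $a\in T_C$.

Let $M$ consist of the marked nodes and the lowest common ancestors of pairs of
them. This set is closed under lowest common ancestors. Also $|M|\le2d|X|$,
because the added nodes are branching nodes of a rooted tree whose leaves are
marked. Put $K=X\cup\bigcup_{a\in M}\chi(a)$. This set has the required size, and
computing it takes $O(n)$ steps per node.

Let $C$ be a component of $G-K$. It meets no marked bag, so it has at most $d+1$
neighbors in $X$. The subtree $T_C$ lies in a component $Q$ of $T-M$. At most one
node of $M$ is adjacent to $Q$ from above. At most one is adjacent to $Q$ from
below, since two would have their lowest common ancestor in $Q$. A vertex of
$N(C)\setminus X$ occurs in a bag of $Q$ and in a bag of $M$, and therefore in
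the bag of one of these two nodes. Thus $|N(C)|\le d+1+2(t+1)$.
\end{proof}

It remains to find a modulator. For the next two lemmas, fix $r,t\in\mathbb{N}$
and put $q=r+t+2$. A \emph{split} of a set $S$ of $3q$ vertices in a graph is a
triple $(S_1,S_2,Z)$ of vertex sets such that
\[
S_1,S_2\subseteq S,\qquad |S_1|=|S_2|=q,\qquad |Z|<q,
\]
and $Z$ meets every path from $S_1$ to $S_2$, including one-vertex paths. The
three sets may overlap. A split in $G$ yields a split in every induced subgraph
containing $S$, by restricting $Z$.

\begin{lemma}\label{lem:split}
Let $K$ be an $(r,t)$-center of a graph $G$, and let $U$ be a connected set
disjoint from $K$. Then every $S\subseteq N[U]$ with $|S|=3q$ has a split in $G$.
\end{lemma}

\begin{proof}
The set $U$ lies in a component $C$ of $G-K$, so $S\subseteq N[C]$. Apply
Proposition~\ref{prop:balance} to $G[C]$ and $S\cap C$ to obtain $L,W,R$, and put
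$Z=W\cup N(C)$. Then $|Z|\le t+1+r<q$. Each of $L$ and $R$ has at most $2q$
vertices of $S$, so there are $q$-element sets $S_1\subseteq S\setminus R$ and
$S_2\subseteq S\setminus L$. A path from $S_1$ that avoids $Z$ starts in $L$. It
stays in $L$ because $N(L)\subseteq Z$, and so it does not end in $S_2$.
\end{proof}

The next lemma is the heart of the proof. It holds for all graphs.

\begin{lemma}\label{lem:restart}
Given a graph $G$ with $n$ vertices and $m$ edges, one can compute in $O(n(n+m))$
steps a set $Y\subseteq V(G)$ and a tree decomposition of $G-Y$ of width at most
$4q$ with $O(n)$ nodes, such that $|Y|\le6q|K|$ for every $(r,t)$-center $K$
of $G$.
\end{lemma}

\begin{proof}
The algorithm is recursive. A \emph{call} is a pair $(P,D)$ with
$\emptyset\ne D\subseteq P\subseteq V(G)$. Here $P$ is the set on which the
algorithm last restarted, and $D$ is the part that this call must process. Its
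\emph{separator} is $S=N(D)\cap P$. We maintain the invariant
\begin{equation}\label{eq:inv}
P,\ D,\text{ and }P\setminus D\text{ are connected, and }|S|\le3q.
\end{equation}
Begin with $Y=\emptyset$ and make the call $(C,C)$ for each component $C$ of $G$.
A call $(P,D)$ proceeds as follows.

\smallskip
\noindent\emph{Case 1: $|S|<3q$.} Put $Z=\{z\}$, where $z\in D$ has a neighbor in
$P\setminus D$. If $D=P$, take any $z\in D$.

\smallskip
\noindent\emph{Case 2: $|S|=3q$ and $S$ has a split in $G[P]$.} Take such a split
$(S_1,S_2,Z)$ with $|Z|$ minimum.

\smallskip
\noindent\emph{Case 3: $|S|=3q$ and $S$ has no split in $G[P]$.} Put
$Z=\emptyset$ and add $S$ to $Y$.

\smallskip
\noindent In Cases 1 and 2, we next call $(P,D')$ for every component $D'$ of
$G[D\setminus Z]$. In Case 3, we \emph{restart} by calling $(D,D)$.

\medskip
\noindent\emph{The invariant.}
The initial calls and the restarts clearly satisfy~\eqref{eq:inv}. Consider a
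child $(P,D')$ in Case 1 or 2. Its separator $S'$ is contained in
$S\cup(Z\cap D)$. As $D$ is connected, every other component of $G[D\setminus Z]$
has a neighbor in $Z\cap D$. In Case 1, these two facts and the choice of $z$
give~\eqref{eq:inv}.

In Case 2, the connected set $D'$ cannot be reached from both $S_1$ and $S_2$ in
$G[P]-Z$. Say it cannot be reached from $S_1$. Then no vertex of $S_1\setminus Z$
has a neighbor in $D'$, so
\begin{equation}\label{eq:drop}
|S'|\le|S\setminus S_1|+|Z|<3q.
\end{equation}
By minimality, each $z\in Z$ lies on a path from $S_1$ to $S_2$ in $G[P]$ that
meets $Z$ only in $z$. The part of this path from $S_1$ to $z$ avoids $D'$. Thus
every vertex of $Z\cap D$ is joined, within $P\setminus D'$, to the connected set
$P\setminus D$. The other components of $G[D\setminus Z]$ attach to $Z\cap D$, so
$P\setminus D'$ is connected.

\medskip
\noindent\emph{The running time.}
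In Cases 1 and 2 the set $Z\cap D$ is nonempty. In Case 2 this holds because
otherwise $D'=D$ and $S'=S$, contrary to~\eqref{eq:drop}. These sets are disjoint
for different calls, and the child of a call in Case 3 falls under Case 1. So
there are at most $2n$ calls. Each takes $O(n+m)$ steps: there are constantly
many pairs $S_1,S_2$, and for each of them at most $q$ searches for an augmenting
path either find a minimum vertex cut or show that it has size at least $q$.

\medskip
\noindent\emph{The tree decomposition.}
With the final value of $Y$, give each call the bag $(S\cup(Z\cap D))\setminus Y$,
which has at most $4q$ vertices. We show by induction that the bags at or below
$(P,D)$ form a tree decomposition of $G[(D\cup S)\setminus Y]$. In Case 3 we have
$S\subseteq Y$, so the child already decomposes this graph. In the other cases,
the sets $D'$ are pairwise disjoint and avoid $S\cup(Z\cap D)$. The graph of a
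child therefore meets the parent's bag and the graphs of the other children only
in $S'\setminus Y$, a set contained in the bags of both parent and child. A
vertex or edge that meets some $D'$ belongs to the graph of that child, and all
others lie in the parent's bag. This completes the induction. Attaching the
initial calls to a root with an empty bag gives a tree decomposition of $G-Y$.

\medskip
\noindent\emph{The size of $Y$.}
Let $K$ be an $(r,t)$-center and let $(P,D)$ be a call in Case 3. The sets $D$
and $P\setminus D$ are connected, and the closed neighborhood of each contains
$S$. Since $S$ has no split, Lemma~\ref{lem:split} shows that
\begin{equation}\label{eq:both}
\text{both $D$ and $P\setminus D$ meet $K$.}
\end{equation}
Take two different calls $(P_1,D_1)$ and $(P_2,D_2)$ in Case 3. If neither
descends from the other, then $D_1\cap D_2=\emptyset$. If the second descends
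from the first, then $D_2\subseteq P_2\subseteq D_1$ because of the restart,
and~\eqref{eq:both} gives $D_2\cap K\subsetneq D_1\cap K$. So the calls in Case 3
give distinct nonempty subsets $D\cap K$ of $K$, any two of which are disjoint or
nested. Such a laminar family has at most $2|K|$ members. Each of these calls
adds at most $3q$ vertices to $Y$, and hence $|Y|\le6q|K|$.
\end{proof}

We now use Lemma~\ref{lem:mark} twice, first in the analysis and then in the
algorithm.

\begin{theorem}\label{thm:dec}
Let $\Pi_{\phi,\FH}$ be treewidth modulable. There are a constant $c$ and an
$O(n^2)$-time algorithm that, given an instance $(G,k)$, either correctly reports
that it is null, or outputs a $(c,c)$-center $K$ with $O(k)$ vertices, its $O(k)$
clusters, and a tree decomposition of $G-K$ of width at most $c$ with $O(n)$
nodes.
\end{theorem}

\begin{proof}
Let $t$ be the modulability constant, and put $r=d+2t+3$, $q=r+t+2$, and
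$\alpha=1+2d(t+1)$. If $(G,k)$ is non-null, then $G$ has a $t$-treewidth
modulator of size at most $tk$. By Lemma~\ref{lem:mark}, it then has an
$(r,t)$-center of size at most $\alpha tk$.

Compute $Y$ by Lemma~\ref{lem:restart}. This takes $O(n^2)$ steps, as $m\le dn$.
If $|Y|>6q\alpha tk$, then no such center exists and we report that the instance
is null. Otherwise, apply Lemma~\ref{lem:mark} to $Y$ and the tree decomposition
of $G-Y$ just found, with $4q$ in place of $t$. We obtain a $(c,c)$-center
$K\supseteq Y$ of size $O(k)$, where $c=d+8q+3$. Lemma~\ref{lem:sparse}, applied
to the components of $G-K$, shows that $K$ has $O(k)$ clusters. We find them in
$O(n^2)$ steps by comparing neighborhoods. Deleting $K$ from all bags gives the
required tree decomposition.
\end{proof}

\section{The condenser and the extractor}\label{sec:comp}

Let $c$ be as in Theorem~\ref{thm:dec}, and take $\mathcal{R}$ for $\phi$ and
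$w=2c+1$. Fix a linear order of $V(G)$, which orders all boundaries below. For
$U\subseteq V(G)$ with $|N(U)|\le w$ and for $A\subseteq U$, write
$\mathbf{G}(U,A)=(G[N[U]],N(U),A)$. The \emph{table} of $U$ is the family of
polynomials
\[
\tab_U(\mathbf{R})=\sum_{\substack{A\subseteq U\\ \rep(\mathbf{G}(U,A))=\mathbf{R}}}
x^{|A|}\qquad(\mathbf{R}\in\mathcal{R}),
\]
taken modulo $x^{k+1}$. A table consists of $O(k)$ integers, each at most $n^k$,
and two such polynomials can be multiplied in $O(k^2)$ steps. The sets $A$ avoid
the boundary, so no vertex is counted twice when tables are combined.

\begin{lemma}\label{lem:merge}
Let $U\subseteq V(G)$ be the disjoint union of $Z,U_1,\dots,U_s$. Suppose that no
edge joins two different sets $U_i$, and that each of $U,U_1,\dots,U_s$ has at
most $w$ neighbors. Put $J=G[Z\cup N(U)]$ and $\ell=1+|V(J)|+|E(J)|+s$. Then the
table of $U$ can be computed in $2^{O(\ell)}\cdot O(k^2)$ steps from the ordered
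graph $J$, its subsets $Z,N(U_1),\dots,N(U_s)$, and the tables of
$U_1,\dots,U_s$.
\end{lemma}

\begin{proof}
The hypothesis gives $N(U_i)\subseteq V(J)$. Let $A_0\subseteq Z$, and for each
$i$ let $\mathbf{G}_i$ be a b-structure with $|N(U_i)|$ boundary vertices. Define
$\mathbf{J}(A_0;\mathbf{G}_1,\dots,\mathbf{G}_s)$ by starting from
$(J,N(U),A_0)$ and gluing on each $\mathbf{G}_i$ along $N(U_i)$, as in the
definition of $\oplus$. The boundary remains $N(U)$.

Replacing one $\mathbf{G}_i$ by an equivalent b-structure does not change the
class of the result. Indeed, for every $\mathbf{F}$ we have
$\mathbf{F}\oplus\mathbf{J}(A_0;\mathbf{G}_1,\dots,\mathbf{G}_s)
=\mathbf{F}'\oplus\mathbf{G}_i$, where $\mathbf{F}'$ has boundary $N(U_i)$ and is
glued together from $\mathbf{F}$, $(J,N(U),A_0)$, and the $\mathbf{G}_j$ with
$j\ne i$.

Choosing $A\subseteq U$ amounts to choosing, independently, $A_0=A\cap Z$ and the
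sets $A_i=A\cap U_i$. With $\mathbf{R}_i=\rep(\mathbf{G}(U_i,A_i))$, the previous
paragraph gives
\[
\mathbf{G}(U,A)=\mathbf{J}\bigl(A_0;\mathbf{G}(U_1,A_1),\dots,\mathbf{G}(U_s,A_s)\bigr)
\equiv\mathbf{J}(A_0;\mathbf{R}_1,\dots,\mathbf{R}_s).
\]
Grouping the sets $A$ by the tuple $(A_0,\mathbf{R}_1,\dots,\mathbf{R}_s)$, we
obtain
\[
\tab_U(\mathbf{R})=
\sum_{\substack{(A_0,\mathbf{R}_1,\dots,\mathbf{R}_s)\\
\rep(\mathbf{J}(A_0;\mathbf{R}_1,\dots,\mathbf{R}_s))=\mathbf{R}}}
x^{|A_0|}\prod_{i=1}^s\tab_{U_i}(\mathbf{R}_i).
\]
There are $2^{O(\ell)}$ tuples. For each of them,
$\mathbf{J}(A_0;\mathbf{R}_1,\dots,\mathbf{R}_s)$ can be built from the given
data and has $O(\ell)$ vertices and edges. Its representative is found in
$2^{O(\ell)}$ steps by Subsection~\ref{sec:rep}, and the product takes
$O(\ell k^2)$ steps.
\end{proof}

\begin{lemma}\label{lem:table}
Given a nonempty $U\subseteq V(G)$ with $|N(U)|\le c$ and a binary tree
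decomposition $(T,\chi)$ of $G[U]$ of width at most $c$ with $O(|U|)$ nodes, one
can compute the table of $U$ in $O(|U|(n+k^2))$ steps.
\end{lemma}

\begin{proof}
For a node $a$, let $U_a$ be the set of vertices of $U$ that occur only in bags
at or below $a$. Then $N(U_a)\subseteq\chi(a)\cup N(U)$, and the latter set has
at most $w$ vertices. Moreover, $U_a$ is the disjoint union of a set
$Z_a\subseteq\chi(a)$ and the sets $U_b$ for the at most two children $b$ of $a$.
No edge joins the sets of two different children. Hence Lemma~\ref{lem:merge}
applies at every node with $\ell=O(1)$. Working from the leaves up, we spend
$O(n)$ steps per node to find $Z_a$, $N(U_a)$, and the graph they induce, and
$O(k^2)$ steps to compute the table of $U_a$. At the root, $U_a=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condenser runs the algorithm of Theorem~\ref{thm:dec}. If the instance is
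reported null, it outputs a special symbol, which the extractor maps to $0$.
Otherwise, let $K$ be the center and $U_1,\dots,U_s$ its clusters. For each of
the $s\le n$ clusters, the condenser restricts the tree decomposition of $G-K$ to
$U_i$ and makes it binary with $O(|U_i|)$ nodes, in $O(n)$ steps. It then applies
Lemma~\ref{lem:table}. Its output is
\[
\mathsf{P}(G,k)=\Bigl(k,\ G[K],\ \bigl(N(U_i),\tab_{U_i}\bigr)_{i=1}^{s}\Bigr),
\]
with the vertices of $K$ renamed $1,\dots,|K|$ in order. The clusters are
disjoint, so the total time is $O(n^2+k^2n)$, which is within $O(k^2n^2)$. The
graph $G[K]$ has $O(k)$ vertices and at most $d|K|$ edges, and there are $O(k)$
tables of $O(k)$ integers each. Thus the output has size $O(k^2)$.

The extractor applies Lemma~\ref{lem:merge} once, with $U=V(G)$, $Z=K$, and the
clusters $U_1,\dots,U_s$. Here $J=G[K]$ and $\ell=O(k)$, and $\mathsf{P}(G,k)$
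contains all the required data. This gives the table of $V(G)$ in $2^{O(k)}$
steps. The boundary of $\mathbf{G}(V(G),A)$ is empty. Taking $\mathbf{F}$ to be
empty in the definition of $\equiv$, we see that $(G,A)\models\phi$ if and only
if $\rep(\mathbf{G}(V(G),A))$ satisfies $\phi$. The number of solutions is
therefore the coefficient of $x^k$ in $\sum_{\mathbf{R}}\tab_{V(G)}(\mathbf{R})$,
where $\mathbf{R}$ ranges over the representatives that have empty boundary and
satisfy $\phi$. The extractor returns this coefficient.
\end{proof}

\section{Conclusions}

The excluded topological minor enters the proof only through
Lemma~\ref{lem:sparse} and the linear bound on the number of edges. In
particular, Lemma~\ref{lem:restart} finds a small treewidth modulator in any
graph that has a small center, using only graph searches and cuts of constant
size. It may be useful wherever a protrusion decomposition is known to exist but
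is not given.

Kim, Serna, and Thilikos asked whether the size in Theorem~\ref{thm:main} can be
made linear. Our proof does not settle this. The graph part of the output
already has size $O(k)$, and the second factor of $k$ comes entirely from the
coefficients of the tables.

\end{document}
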